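\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bX}{\mathbf X}
\newcommand{\XX}{\mathbb X}
\newcommand{\fF}{\mathfrak F}

\title[A short proof of the rough stochastic It\^o--Wentzell formula]
{It\^o germs and a short proof of the\\ rough stochastic It\^o--Wentzell formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the rough stochastic It\^o--Wentzell formula of Dause, Friz, Jentzen
and Song (2026) from one Taylor expansion and one elementary lemma on sums of
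It\^o integrals. The argument needs no joint rough path lift, higher-order
Kolmogorov criterion or stochastic sewing. It treats the rough and martingale
parts of the field together, and it allows arbitrary continuous local
martingales in place of those with Lipschitz brackets.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The formula of Wentzell \cite{Wen65} gives the dynamics of $H_t(Y_t)$ when both
the field $H$ and the point $Y$ move randomly. It is classical for
semimartingales \cite[Theorem~3.3.1]{Kun90}, and it has deterministic
counterparts for rough paths \cite{KZ16,CCM22}.

Rough stochastic analysis \cite{FHL21,FZ23} allows a deterministic rough path
$\bX$ and martingale noise to act at the same time. In this setting Dause, Friz,
Jentzen and Song \cite[Theorem~4.24]{DFJS26} found the dynamics of $H_t(Y_t)$ for
\begin{align*}
 dY_t&=\dot Y_t\,dt+dM_t+(Y',Y'')_t\,d\bX_t,\\
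 dH_t(x)&=\dot F_t(x)\,dt+\beta_t(x)\,dW_t+(F',F'')_t(x)\,d\bX_t .
\end{align*}
They lift $\bX$ and two martingales to a joint rough path, translate $Y$ into a
path controlled by this lift, apply a deterministic composition theorem, and
translate back. The term $\beta\,dW$ then requires a second proof. The purpose
of this note is to prove their formula directly.

\subsection{It\^o germs and the It\^o--Wentzell formula
(Section~\ref{sec:calculus})}
On a short interval $[u,v]$, each martingale contribution to the increments of
$Y$ and $H$ is an It\^o integral whose integrand depends continuously on $u$ and
$v$. We call such integrals \emph{It\^o germs}. Lemma~\ref{lem:germs} computes
the limits of their sums, and of the sums of their products, along partitions.
Since $X$ is deterministic, $X_v-X_u$ can be moved inside an It\^o integral over
$[u,v]$. Every mixed rough/martingale term is therefore an It\^o germ with a
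small integrand, and it disappears in the limit. Summing the Taylor expansion of
$H_v(Y_v)-H_u(Y_u)$ now proves both the formula and the existence of the
$d\bX$-integral in it (Theorem~\ref{thm:main}).

\subsection{Stability under composition (Section~\ref{sec:stability})}
For $\beta=0$, it is also shown in \cite[Theorem~4.16]{DFJS26} that $H(Y)$
belongs to the same class of processes as $Y$. Our proof of the formula does not
need this. We prove it afterwards, for general $\beta$.

\subsection{Comparisons and supplementary material
(Section~\ref{sec:comments} and Appendix~\ref{app})}
The last section compares the proof with earlier ones and records the origin of
its ideas. The appendix recalls why $\int\beta(x)\,dW$ has the smooth version
that is needed to state the formula.

\section{Notation}

\subsection{Probability theory:}
We work on $[0,T]$ with a filtration $(\fF_t)$ satisfying the usual conditions,
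and $W$ is a finite-dimensional $(\fF_t)$-Brownian motion. We use the continuity
of the It\^o integral \cite[Section~II.4]{Pro05}: if $S$ is a continuous
semimartingale and $p^n,p$ are adapted and left-continuous with right limits,
then
\begin{equation}\label{eq:ucp}
 p^n\to p\ \text{ ucp}\quad\Longrightarrow\quad
 \int p^n\,dS\to\int p\,dS\ \text{ ucp}.
\end{equation}
Here ucp means uniformly in time, in probability.

\subsection{Increments:}
For $u\le v$ we write $h=v-u$ and $\delta Y_{uv}=Y_v-Y_u$. In expansions we omit
the times: increments are taken over $[u,v]$, and their coefficients at time $u$.
Repeated indices are summed. The notation $A=O(B)$ means that almost surely
$|A_{uv}|\le KB_{uv}$ for all $u\le v$, with a finite random constant $K$.

\subsection{Rough paths:}
Fix $\alpha\in(\frac13,\frac12)$ and a deterministic, finite-dimensional
$\alpha$-H\"older rough path $\bX=(X,\XX)$; see \cite{FH20}. In particular
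$\delta X=O(h^\alpha)$ and $\XX=O(h^{2\alpha})$. Its bracket is the continuous
path with increments
\begin{equation}\label{eq:bracket}
 \delta[\bX]^{ij}=\delta X^i\delta X^j-\XX^{ij}-\XX^{ji}.
\end{equation}
We assume that $[\bX]$ has finite variation.

\section{Rough stochastic calculus}\label{sec:calculus}

\subsection{Rough semimartingales and controlled fields}
We first recall the objects of \cite{FZ23,DFJS26}, without the Lipschitz
conditions imposed in the latter (see Remark~\ref{rem:strength}).

\begin{definition}\label{def:rsm}
A \emph{rough semimartingale} is a triple $(U,U';N)$ of continuous adapted
processes such that $N$ is a local martingale and
\[
 \delta U_j=U'_{ij}\,\delta X^i+\delta N_j+O(h^{2\alpha}),\qquad
 \delta U'_{ij}=O(h^\alpha).
\]
Its \emph{rough stochastic integral} is
\[
 \int_u^v(U,U')\,d\bX:=\int_u^v(U-N,U')\,d\bX
   +\delta(N_jX^j)_{uv}-\int_u^vX^j\,dN_j .
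\]
\end{definition}

The first term on the right is a pathwise rough integral, so it equals
$(U-N)_j\,\delta X^j+U'_{ij}\XX^{ij}+O(h^{3\alpha})$
\cite[Theorem~4.10]{FH20}. The other two terms add up to
$N_{j,u}\,\delta X^j+\int_u^v(X^j_v-X^j_r)\,dN_{j,r}$. Hence
\begin{equation}\label{eq:rsi}
 \int_u^v(U,U')\,d\bX=U_j\,\delta X^j+U'_{ij}\XX^{ij}
   +\int_u^v\delta X^j_{rv}\,dN_{j,r}+O(h^{3\alpha}).
\end{equation}

\begin{definition}\label{def:scrsm}
A \emph{strongly controlled rough semimartingale} is an adapted $\R^d$-valued
process of the form
\[
 Y_t=Y_0+\int_0^t\dot Y_r\,dr+M_t+\int_0^t(Y',Y'')\,d\bX,
\]
where $\dot Y$ is progressive with integrable paths, $M$ is a continuous local
martingale, and $(Y',Y'';N)$ is a rough semimartingale.
\end{definition}

We take fields to be real-valued; vector-valued fields are treated one component
at a time. The symbol $D$ denotes differentiation in $x\in\R^d$.

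\begin{definition}\label{def:field}
An \emph{adapted controlled field} consists of adapted random fields $F$, $F'_i$,
$F''_{ij}$, $\dot F$ which, together with the derivatives $DF$, $D^2F$, $DF'_i$,
are continuous in $(t,x)$ and satisfy
\begin{align}
 F_v(x+z)&=F+F'_i\,\delta X^i+F''_{ij}\XX^{ij}+\dot Fh\notag\\
 &\qquad+DF\,z+(DF'_j\,z)\,\delta X^j+\tfrac12D^2F(z,z)+O(\ell^3),
   \label{eq:F3}\\
 F'_{j,v}(x+z)&=F'_j+F''_{ij}\,\delta X^i+DF'_j\,z+O(\ell^2),\label{eq:F2a}\\
 DF_v(x+z)&=DF+DF'_i\,\delta X^i+D^2F(z,\cdot)+O(\ell^2),\label{eq:F2b}\\
 \Phi_v(x+z)&=\Phi+O(\ell),\qquad \Phi\in\{F'',DF',D^2F,\dot F\}.\label{eq:F1}
\end{align}
Here $\ell=h^\alpha+|z|$, the fields on the right are evaluated at $(u,x)$, and
the bounds are uniform for $x,z$ in bounded sets.
\end{definition}

In \cite[Definition~3.6]{DFJS26} the derivatives are listed as separate
components of a jet. Letting $h\to0$ in the expansions shows that this is the
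same notion.

Finally, let $\beta$ be a continuous adapted process with values in
$\operatorname{Lip}^{3+\varepsilon}(\R^d)$ for some $\varepsilon\in(0,1]$. This
is the space of $C^3_b$ functions with $\varepsilon$-H\"older third derivative.
The \emph{martingale field} $G_t(x)=\int_0^t\beta_r(x)\,dW_r$ is always taken in
its usual smooth version (Appendix~\ref{app}), for which
\begin{equation}\label{eq:G}
 D^kG_t(x)=\int_0^tD^k\beta_r(x)\,dW_r
 \quad\text{is continuous in $(t,x)$,}\qquad 0\le k\le3.
\end{equation}

\subsection{It\^o germs}

\begin{definition}
An \emph{It\^o germ} is a family of random variables
\[
 P_{uv}=\int_u^vp^{uv}_r\,dS_r,\qquad u\le v,
\]
where $S$ is a continuous vector semimartingale, and $p^{uv}_r$ is
$\fF_r$-measurable and jointly continuous on $\{u\le r\le v\}$. We associate
with it the semimartingale $\widehat P_t=\int_0^tp^{rr}_r\,dS_r$.
\end{definition}

Sums of It\^o germs are It\^o germs, as one sees by stacking the integrators. If
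$a_{uv}$ is $\fF_u$-measurable and continuous in $(u,v)$, it can be moved inside
the integral. Thus $aP$ is an It\^o germ, and
\begin{equation}\label{eq:module}
 \widehat{aP}=\int a_{rr}\,d\widehat P_r .
\end{equation}
As $X$ is deterministic, we may take $a=\delta X^i$, and then $\widehat{aP}=0$.

Fix $s<t$ and deterministic partitions $\pi_n$ of $[s,t]$ with mesh tending to
zero. We abbreviate $\sum_{[u,v]\in\pi_n}A_{uv}$ to $\sum_{\pi_n}A$.

\begin{lemma}\label{lem:germs}
For real It\^o germs $P,Q$ we have, in probability,
\[
 \text{(i) }\sum_{\pi_n}P\to\delta\widehat P_{st},\qquad
 \text{(ii) }\sum_{\pi_n}PQ\to\delta\langle\widehat P,\widehat Q\rangle_{st},
 \qquad
 \text{(iii) }\sum_{\pi_n}|P|^3\to0 .
\]
\end{lemma}

\begin{proof}
For $[u,v]\in\pi_n$ and $r\in(u,v]$ put
\[
 p^n_r=p^{uv}_r,\qquad P^n_r=\int_s^rp^n\,dS,\qquad \bar P^n_r=P^n_r-P^n_u .
\]
Define $q^n,Q^n,\bar Q^n$ likewise; we may use the same integrator $S$. By
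uniform continuity, $p^n_r\to p^{rr}_r$ uniformly in $r$. So \eqref{eq:ucp} gives
$P^n\to\widehat P-\widehat P_s$ ucp, which proves (i). Since the limit is
continuous, $\bar P^n\to0$ ucp, and likewise $\bar Q^n\to0$.

Integration by parts on each interval gives
\[
 \sum_{\pi_n}PQ=\int_s^t(\bar P^nq^n+\bar Q^np^n)\,dS
   +\int_s^t(p^n\otimes q^n)\,d\langle S\rangle .
\]
The first integral tends to zero by \eqref{eq:ucp}, and the second tends pathwise
to $\delta\langle\widehat P,\widehat Q\rangle_{st}$. This proves (ii). Finally,
$\sum_{\pi_n}|P|^3\le\sup_r|\bar P^n_r|\sum_{\pi_n}P^2$, which gives (iii).
\end{proof}

The It\^o germ in \eqref{eq:rsi} has $p^{rr}_r=0$, and $3\alpha>1$. So for every
rough semimartingale, (i) gives
\begin{equation}\label{eq:riemann}
 \int_s^t(U,U')\,d\bX=\lim_{n\to\infty}\sum_{\pi_n}
   \big(U_j\,\delta X^j+U'_{ij}\XX^{ij}\big)\quad\text{in probability.}
\end{equation}
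As in \cite[Theorem~4.22]{DFJS26}, we use \eqref{eq:riemann} as the definition of
the integral for any pair $(U,U')$ for which the limit exists and is the same for
all sequences $(\pi_n)$.

\subsection{The rough stochastic It\^o--Wentzell formula}

\begin{theorem}\label{thm:main}
Let $Y$ be a strongly controlled rough semimartingale. Let $H=F+G$, where $F$ is
an adapted controlled field and $G$ is a martingale field. With all fields
evaluated at $(r,Y_r)$, define $Z_r=H_r(Y_r)$ and
\begin{align*}
 Z'_j&=F'_j+DH\,Y'_j,\\
 C_{ij}&=DF'_j\,Y'_i+\tfrac12D^2H(Y'_i,Y'_j),\\
 Z''_{ij}&=F''_{ij}+DH\,Y''_{ij}+C_{ij}+C_{ji}.
\end{align*}
Then for all $s<t$ the integral $\int_s^t(Z',Z'')\,d\bX$ exists in the sense of
\eqref{eq:riemann}, and almost surely
\begin{equation}\label{eq:main}
\begin{aligned}
 Z_t-Z_s={}&\int_s^t(Z',Z'')\,d\bX+\int_s^tC_{ij}\,d[\bX]^{ij}\\
 &+\int_s^t(\dot F+DH\,\dot Y)\,dr+\int_s^tDH\,dM+\int_s^t\beta\,dW\\
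 &+\frac12\int_s^t\partial_a\partial_bH\,d\langle M^a,M^b\rangle
  +\delta\Big\langle\int_0^\cdot\partial_a\beta\,dW,\,M^a\Big\rangle_{st}.
\end{aligned}
\end{equation}
The $d\bX$-integral has a continuous version, for which \eqref{eq:main} holds for
all $s<t$ simultaneously.
\end{theorem}

\begin{proof}
\emph{Step 1: the germs.} By \eqref{eq:rsi},
\begin{equation}\label{eq:dY}
 \delta Y=Y'_i\,\delta X^i+Y''_{ij}\XX^{ij}+P+O(h^{3\alpha}),
\end{equation}
where $P$ is the It\^o germ
\[
 P_{uv}=\int_u^v\dot Y_r\,dr+\delta M_{uv}+\int_u^v\delta X^j_{rv}\,dN_{j,r},
 \qquad d\widehat P=\dot Y\,dr+dM .
\]
For $k=0,1,2$ put
\[
 Q^{(k)}_{uv}:=D^kG_v(Y_u)-D^kG_u(Y_u)=\int_u^vD^k\beta_r(Y_u)\,dW_r .
\]
The last equality follows from \eqref{eq:G} if $Y_u$ is replaced by an
$\fF_u$-measurable variable with finitely many values. It extends to $Y_u$ by
approximation and \eqref{eq:ucp}. So $Q^{(k)}$ is an It\^o germ, with
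$d\widehat Q^{(k)}_r=D^k\beta_r(Y_r)\,dW_r$. Set
\[
 \rho=h^\alpha+|P|+|Q^{(1)}|+|Q^{(2)}| .
\]
Then $\delta Y=O(\rho)$. By Lemma~\ref{lem:germs}(iii) and $3\alpha>1$, we have
$\sum_{\pi_n}\rho^3\to0$ in probability.

\emph{Step 2: the expansion.} Each path of $Y$ is bounded, so estimates that are
locally uniform in space apply along it. Taylor's formula for $G_v$ at the point
$Y_u$ gives
\[
 G_v(Y_v)-G_u(Y_u)=Q^{(0)}+(DG+Q^{(1)})\,\delta Y
   +\tfrac12(D^2G+Q^{(2)})(\delta Y,\delta Y)+O(\rho^3),
\]
and the term $Q^{(2)}(\delta Y,\delta Y)$ is itself $O(\rho^3)$. Adding
\eqref{eq:F3} with $x=Y_u$ and $z=\delta Y$, we get
\begin{align*}
 \delta Z={}&F'_i\,\delta X^i+F''_{ij}\XX^{ij}+\dot Fh+Q^{(0)}+DH\,\delta Y\\
 &+(DF'_j\,\delta X^j+Q^{(1)})\,\delta Y+\tfrac12D^2H(\delta Y,\delta Y)
  +O(\rho^3).
\end{align*}
Insert \eqref{eq:dY} in the first line, and its consequence
$\delta Y=Y'_i\,\delta X^i+P+O(h^{2\alpha})$ in the second. The terms quadratic in
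$\delta X$ add up to $C_{ij}\,\delta X^i\delta X^j$, which by \eqref{eq:bracket}
equals $(C_{ij}+C_{ji})\XX^{ij}+C_{ij}\,\delta[\bX]^{ij}$. Therefore
\begin{align}
 \delta Z-Z'_j\,\delta X^j-Z''_{ij}\XX^{ij}
 ={}&C_{ij}\,\delta[\bX]^{ij}+\dot Fh+DH\,P+Q^{(0)}\label{eq:linear}\\
 &+\tfrac12D^2H(P,P)+Q^{(1)}P\label{eq:quadratic}\\
 &+\delta X^i\big(DF'_i\,P+Q^{(1)}Y'_i+D^2H(Y'_i,P)\big)+O(\rho^3).
   \label{eq:mixed}
\end{align}

\emph{Step 3: summation.} Sum over $\pi_n$, and apply Lemma~\ref{lem:germs}
together with \eqref{eq:module}.
\begin{itemize}
\item The right side of \eqref{eq:linear} is an It\^o germ. By (i), its sums
converge to the integrals against $d[\bX]$, $dr$, $dM$ and $dW$ in
\eqref{eq:main}.
\item Line \eqref{eq:quadratic} consists of products of two It\^o germs. By (ii),
its sums converge to the last line of \eqref{eq:main}.
\item Line \eqref{eq:mixed} consists of It\^o germs multiplied by $\delta X^i$,
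and the remainder. By (i) and Step~1, its sums converge to zero.
\end{itemize}
On the left, $\sum_{\pi_n}\delta Z=Z_t-Z_s$. Hence
$\sum_{\pi_n}(Z'_j\,\delta X^j+Z''_{ij}\XX^{ij})$ converges in probability, and
its limit is the one prescribed by \eqref{eq:main}. All other terms of
\eqref{eq:main} are independent of $(\pi_n)$ and continuous in $(s,t)$, which
gives the remaining claims.
\end{proof}

\begin{remark}\label{rem:strength}
Theorem~4.24 of \cite{DFJS26}, where $Y',Y''$ are written
$\partial_XY,\partial_X^2Y$, is a special case. It assumes in addition that,
almost surely,
\begin{equation}\label{eq:lip}
 [\bX],\ \langle M\rangle,\ \langle N\rangle\text{ are Lipschitz and }
 \dot Y\text{ is bounded.}
\end{equation}
It also takes $H_0=0$, requires \eqref{eq:F3}--\eqref{eq:F1} uniformly on $\R^d$,
and imposes a second moment condition on $\beta$. The proof above uses none of
these assumptions. Of the four expansions of the controlled field, it uses only
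\eqref{eq:F3}.
\end{remark}

\section{Stability under composition}\label{sec:stability}

The proof of the formula is complete. We now show that, under \eqref{eq:lip}, its
$d\bX$-integral is also an integral in the narrower sense of
Definition~\ref{def:rsm}. Write $A\doteq B$ for $A-B=O(h^{2\alpha})$. A continuous
local martingale with Lipschitz bracket is a Lipschitz time change of Brownian
motion in each component, and so it is $\alpha$-H\"older.

\begin{lemma}\label{lem:holder}
Let $R_{uv}=\int_u^vp^{uv}_r\,dL_r$ be a real It\^o germ, where $L$ is a local
martingale with Lipschitz bracket and $\sup_r|p^{uv}_r|=O(h^\alpha)$. If
$(u,v)\mapsto R_{uv}$ is almost surely $\alpha$-H\"older, then $R\doteq0$.
\end{lemma}

\begin{proof}
Let $E_K$ be the event that
$\int_u^v(p^{uv})^{\otimes2}\,d\langle L\rangle\le Kh^{1+2\alpha}$ for all
$u\le v$. Then $\mathbb P(E_K)\uparrow1$ as $K\to\infty$. A continuous local
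martingale $J$ starting at zero satisfies
$\mathbb P(|J_t|\ge a,\ \langle J\rangle_t\le b)\le2e^{-a^2/(2b)}$
\cite[Exercise~IV.3.16]{RY99}. So for $u,v\in n^{-2}\mathbb Z\cap[0,T]$ with
$0\le v-u\le2/n$,
\[
 \mathbb P\big(E_K\cap\{|R_{uv}|\ge n^{-2\alpha}\}\big)
 \le2\exp(-c_Kn^{1-2\alpha}),\qquad c_K>0.
\]
There are at most $(Tn^2+1)^2$ such pairs, and $2\alpha<1$. By Borel--Cantelli,
almost surely $|R_{uv}|\le n^{-2\alpha}$ for all such pairs once $n$ is large.

Given any $u<v$ with $h$ small, take $n=\lfloor1/h\rfloor$ and round $u,v$ down to
$n^{-2}\mathbb Z$. The new points are at most $2/n$ apart, and by H\"older
continuity $R$ changes by $O(n^{-2\alpha})$. Since $1/n\le2h$, the claim follows
for small $h$. For the remaining $h$ it holds because $R$ is bounded.
\end{proof}

For such an $L$ and an adapted $\alpha$-H\"older process $a$, the lemma applies to
$R_{uv}=\int_u^va\,dL-a_u\,\delta L_{uv}$. It gives
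\begin{equation}\label{eq:freeze}
 \int_u^va\,dL\doteq a\,\delta L .
\end{equation}

\begin{proposition}\label{prop:closure}
In the setting of Theorem~\ref{thm:main}, assume \eqref{eq:lip} and put
\[
 \widetilde N_j=\int DH\,dN_j+\int\big(DF'_j+D^2H(Y'_j,\cdot)\big)\,dM
   +\int(D\beta\,Y'_j)\,dW .
\]
Then $(Z',Z'';\widetilde N)$ is a rough semimartingale. Moreover, $Z$ is a
strongly controlled rough semimartingale with martingale part
$\int DH\,dM+\int\beta\,dW$, and it again satisfies \eqref{eq:lip}.
\end{proposition}

\begin{proof}
By \eqref{eq:freeze} with $a=X$, we have
$\int_u^v\delta X^j_{rv}\,dN_{j,r}\doteq\delta X^j\delta N_j\doteq0$. So
\eqref{eq:dY} and Definition~\ref{def:rsm} give
\[
 \delta Y\doteq Y'_i\,\delta X^i+\delta M,\qquad
 \delta Y'_j\doteq Y''_{ij}\,\delta X^i+\delta N_j .
\]
In particular $Y$ and $Y'$ are $\alpha$-H\"older. The fields $F''$, $DF'$, $DH$
and $D^2H$ are locally $\alpha$-H\"older in $(t,x)$, by \eqref{eq:F2b},
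\eqref{eq:F1} and Appendix~\ref{app}. They are also locally Lipschitz in $x$,
uniformly in $t$. Hence they are $\alpha$-H\"older along $Y$, and so is $Z''$.

Let $L=\int D\beta_r(Y_r)\,dW_r$. The germ
$Q^{(1)}_{uv}-\delta L_{uv}=DG_v(Y_u)-DG_u(Y_u)-\delta L_{uv}$ is
$\alpha$-H\"older in $(u,v)$, and its integrand $D\beta_r(Y_u)-D\beta_r(Y_r)$ is
$O(h^\alpha)$. So $Q^{(1)}\doteq\delta L$ by Lemma~\ref{lem:holder}. Using
\eqref{eq:F2a}, \eqref{eq:F2b} and Taylor's formula for $DG_v$, we obtain
\[
 \delta(F'_j(Y))\doteq F''_{ij}\,\delta X^i+DF'_j\,\delta Y,\qquad
 \delta(DH(Y))\doteq DF'_i\,\delta X^i+D^2H(\delta Y,\cdot)+\delta L .
\]
Consequently
\begin{align*}
 \delta Z'_j&\doteq\delta(F'_j(Y))+\delta(DH(Y))\,Y'_j+DH\,\delta Y'_j\\
 &\doteq Z''_{ij}\,\delta X^i+DH\,\delta N_j
   +\big(DF'_j+D^2H(Y'_j,\cdot)\big)\delta M+\delta L\,Y'_j\\
 &\doteq Z''_{ij}\,\delta X^i+\delta\widetilde N_j,
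\end{align*}
where the last step is \eqref{eq:freeze}. This is the first claim. By
\eqref{eq:riemann}, formula \eqref{eq:main} is now a decomposition of $Z$ as in
Definition~\ref{def:scrsm}. It satisfies \eqref{eq:lip} because all integrands
have bounded paths and all brackets of $\bX$, $M$, $N$, $W$ that occur are
Lipschitz.
\end{proof}

\section{Comments and comparisons with existing literature}\label{sec:comments}

\subsection{Earlier proofs}
In \cite{DFJS26}, the formula for $F$ (Theorem~4.16 there) rests on three
constructions:
\begin{itemize}
\item the composition theory of controlled fields (Lemma~3.11 to Remark~3.14);
\item the joint lift of $(\bX,M,N)$ (Lemmas~4.4 and~4.8);
\item a correspondence, in both directions, between strongly controlled rough
semimartingales and paths strongly controlled by that lift (Propositions~4.10
and~4.13), which uses stopped rough integrals and a third-level Kolmogorov
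criterion (Lemma~4.7 and Theorem~A.1).
\end{itemize}
The formula for $G$ (Theorem~4.22 there) is proved separately, and that proof is
the closest precedent for ours. It also starts from a Taylor expansion along
partitions. It then estimates the resulting sums one by one, and constructs the
$d\bX$-integral by a dyadic Cauchy argument based on the discrete
Burkholder--Davis--Gundy inequality.

Here Lemma~\ref{lem:germs} and the expansion
\eqref{eq:linear}--\eqref{eq:mixed} replace all of these steps. The saving has two
sources. Error terms need only have sums that vanish in probability, so no
pathwise bound on an iterated stochastic integral is required. Also, the
$d\bX$-integral need not be constructed in advance. The longer route has other
uses: it gives pathwise expansions with respect to the joint lift, and a rule for
composing two fields. We do not treat these, nor the applications in
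\cite[Section~5]{DFJS26}.

For a fixed function in place of $H$, rough stochastic It\^o formulas are proved
under moment assumptions, by means of stochastic sewing \cite{Le20}, in
\cite[Theorem~4.13]{FHL21} and \cite[Theorem~6.7]{AP24}. The recent moment-free
version \cite[Proposition~3.37]{DFP26} again passes through the joint lift. The
last two results allow jumps, which we do not consider.

\subsection{Origin of the ideas}
Expansion along partitions is the classical route to the It\^o--Wentzell formula
\cite{Kun90}. Obtaining an integral from the convergence of all the other terms in
such an expansion is F\"ollmer's device \cite{Fol81}. The use of
\eqref{eq:bracket} comes from the rough It\^o formula in \cite{FH20}, and the word
``germ'' is borrowed from the literature on sewing. That a deterministic path has
zero covariation with a continuous local martingale is central to \cite{FZ23},
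where It\^o integrals of two-parameter integrands are also studied.
Lemma~\ref{lem:germs} is the textbook approximation of quadratic covariation, with
integrands allowed to depend on the interval. Our contribution is the observation
that this form of it covers every stochastic term in the formula.

\appendix

\section{Regularity of martingale fields}\label{app}

We recall the standard argument (cf.\ \cite[Section~3.1]{Kun90}) that $G$ has a
version satisfying \eqref{eq:G}, with $D^kG$ locally $\alpha$-H\"older in $(t,x)$
for $k\le2$. The H\"older property is used only in Section~\ref{sec:stability}.

By setting $\beta$ to zero from the first time its norm is at least $n$, and then
letting $n\to\infty$, we may assume that this norm is bounded by a constant. Put
$G^{(k)}_t(x)=\int_0^tD^k\beta_r(x)\,dW_r$. For every $q\ge2$, the
Burkholder--Davis--Gundy inequality gives
\[
 \|G^{(k)}_v(y)-G^{(k)}_u(x)\|_{L^q}\le K_q\big(h^{1/2}+|y-x|^{\gamma}\big),
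\]
with $\gamma=1$ for $k\le2$ and $\gamma=\varepsilon$ for $k=3$. The classical
Kolmogorov theorem yields jointly continuous versions, which are locally
$\alpha$-H\"older for $k\le2$. For these $k$, the stochastic Fubini theorem gives
\[
 G^{(k)}_t(x+z)-G^{(k)}_t(x)=\int_0^1G^{(k+1)}_t(x+\theta z)\,z\,d\theta .
\]
Almost surely this holds for all rational $(t,x,z)$, and hence for all $(t,x,z)$
by continuity. Thus $G^{(k+1)}=DG^{(k)}$.

\end{document}
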